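\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\HH{\mathbb{H}}
\def\Af{\mathbb{A}_{\mathrm f}}
\def\Qb{\overline{\mathbb{Q}}}
\def\Fb{\overline{\mathbb{F}}}
\def\SL{\mathrm{SL}}
\def\Gal{\mathrm{Gal}}
\def\Aut{\mathrm{Aut}}
\def\cF{\mathcal{F}}
\def\hF{\widehat{\mathcal{F}}}
\def\cM{\mathcal{M}}
\def\cL{\mathcal{L}}
\def\cB{\mathcal{B}}
\def\cG{\mathcal{G}}
\def\cY{\mathcal{Y}}
\def\co{\mathrm{c}}
\def\nc{\mathrm{nc}}

\begin{document}

\title[Ramanujan-type congruences for noncongruence modular forms]{Ramanujan-type congruences for noncongruence modular forms and fractional partition functions}
\author{Claude}
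\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fourier coefficients of a modular form on a congruence subgroup vanish modulo a given prime on many arithmetic progressions. We prove that this property characterizes congruence forms among the modular forms on subgroups of finite index in $\SL_2(\Z)$. More precisely, outside an explicit finite set of primes $\ell$, every Ramanujan-type congruence modulo a power of $\ell$ holds separately for the congruence part and the noncongruence part of the form. For the second part it already holds on a progression whose modulus is a bounded multiple of a power of $\ell$. We also prove that every Ramanujan-type congruence modulo $\ell^m$ for a non-integral power of Euler's product comes from a progression of $\ell$-power modulus, and we deduce the analogue of Subbarao's conjecture for fractional partition functions.
\end{abstract}

\maketitle

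\section{Introduction}

A sequence $a(n)$ of algebraic numbers satisfies a \emph{Ramanujan-type congruence} modulo an ideal $\mathfrak m$ if there are integers $A\geq 1$ and $B$ such that
\begin{equation}\label{e:rtc}
a(n)\equiv 0 \pmod{\mathfrak m}\quad\text{for all } n\equiv B \pmod A.
\end{equation}
The first examples were Ramanujan's congruences for the partition function modulo $5$, $7$ and $11$. For modular forms on congruence subgroups, such congruences are abundant. Serre \cite[\S6.4]{Se2} showed that if $a(n)$ are the coefficients of a holomorphic form of positive integral weight on a congruence subgroup, and these are algebraic integers, then for every $M\geq 1$ a positive proportion of primes $Q$ satisfy
\begin{equation}\label{e:serre}
a(Qn)\equiv 0\pmod M\quad\text{for all $n$ prime to $Q$.}
\end{equation}
Ono \cite{On} found congruences for the partition function modulo every prime $\ell\geq5$, and Treneer \cite{Tr} extended his method to weakly holomorphic forms on congruence subgroups. Restrictions on the progressions that can occur were obtained by Kiming and Olsson \cite{KO}, Ahlgren and Boylan \cite{AB}, Radu \cite{Ra}, and Ahlgren and Kim \cite{AK}.

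All of these results concern congruence subgroups, while most subgroups of finite index in $\SL_2(\Z)$ are not of this kind. The coefficients of a form on such a subgroup, when they are algebraic, are still integral at almost all primes. This leads to the following question.

\begin{ques}\label{q:main}
Which Ramanujan-type congruences can a noncongruence modular form satisfy? In particular, do the theorems of Serre and Ono have analogues for such forms?
\end{ques}

Atkin and Swinnerton-Dyer \cite{ASD} discovered, and Scholl \cite{Sc} proved in a general form, congruences modulo powers of $\ell$ among the coefficients $a(n\ell^i)$ of noncongruence cusp forms. These relate indices that differ by powers of $\ell$, whereas \eqref{e:serre} comes from the Hecke operator at another prime. Serre and Thompson \cite{Th} and Berger \cite{Be} showed that Hecke operators on a noncongruence subgroup factor through the trace to its congruence closure. Thus the usual proof of \eqref{e:serre} breaks down, but this does not exclude the congruences themselves. Calegari, Dimitrov and Tang \cite{CDT} characterized congruence forms by another arithmetic property, namely bounded denominators. As far as we know, Question \ref{q:main} has not been answered.

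Let $\HH$ be the upper half-plane, $e(z):=e^{2\pi i z}$, $q:=e(z)$, and $\eta(z):=q^{1/24}\prod_{n\geq1}(1-q^n)$. For $k\in\frac12\Z$, a \emph{form of weight $k$} will mean a function
\[ f(z)=\eta(z)^{2k}\varphi(z)=\sum_{n\gg-\infty}a(n)q^{n/h}\qquad (h\geq 1 \text{ an integer}) \]
with algebraic coefficients $a(n)$, where $\varphi$ is holomorphic on $\HH$, invariant under a subgroup $\Gamma$ of finite index in $\SL_2(\Z)$, and meromorphic at the cusps. Thus forms are weakly holomorphic. We always take $\Gamma$ to be normal and to contain $-1$. We call $f$ a \emph{congruence form} if $\Gamma$ can be taken to be a congruence subgroup. The coefficients of a form lie in a number field $K$, and $\lambda$ will denote a prime ideal of $K$ over a rational prime $\ell$. Put
\[ \Pi_{A,B}f:=\sum_{n\equiv B\ (\mathrm{mod}\ A)}a(n)q^{n/h}. \]
Our main theorem shows that a single congruence is usually enough to force $f$ to be a congruence form.

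\begin{thm}\label{t:main}
Let $f$ be a form of weight $k\in\frac12\Z$. There is a positive integer $A_0$ such that the following holds for all but finitely many $\lambda$. Assume that $\Pi_{A,B}f\equiv 0\pmod\lambda$, and that one of the following conditions is satisfied:
\begin{enumerate}
\item $\ell\nmid A$;
\item $k$ is an integer and $\ell\nmid B$.
\end{enumerate}
Then $\Pi_{A,B}f$ is a congruence form. If moreover $(A,A_0)=1$, then $f$ is a congruence form.
\end{thm}

The finite set of excluded primes does not depend on $A$ or $B$. We derive Theorem \ref{t:main} from a result that covers all progressions and all powers of $\lambda$. Let $\Gamma^{\co}$ be the smallest congruence subgroup containing $\Gamma$, and define
\[ f^{\co}:=\frac{\eta^{2k}}{[\Gamma^{\co}:\Gamma]}\sum_{\gamma\in\Gamma\backslash\Gamma^{\co}}\varphi\circ\gamma,\qquad f^{\nc}:=f-f^{\co}. \]
Both forms have expansions in $q^{1/h}$ (see Section \ref{s:forms}), and we enlarge $K$ so that it contains their coefficients. The form $f$ is a congruence form exactly when $f^{\nc}=0$.

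\begin{thm}\label{t:structure}
Let $f$ be a form of weight $k\in\frac12\Z$. There is a positive integer $A_0$ with the following property. Let $\ell\nmid[\SL_2(\Z):\Gamma]$, $m\geq 1$ and $B\in\Z$. Let $A=A'\ell^s$ with $\ell\nmid A'$, and put $A^*:=(A',A_0)\ell^s$. Then
\[ \Pi_{A,B}f\equiv 0\pmod{\lambda^m} \]
if and only if
\[ \Pi_{A,B}f^{\co}\equiv 0\pmod{\lambda^m}\quad\text{and}\quad \Pi_{A^*,B}f^{\nc}\equiv 0\pmod{\lambda^m}. \]
\end{thm}

\begin{rmk}
Neither factor of $A^*$ can be omitted. The forms $f(dz)$ show that $A_0$ is needed. If $\varphi$ is a noncongruence form of weight $0$, then $q\,d\varphi/dq$ is a noncongruence form of weight $2$ with $a(\ell n)\equiv0\pmod\lambda$ for almost all $\lambda$. We do not determine when a given form satisfies a congruence of this last type. For congruence forms, that question includes the problem of non-ordinary primes.
\end{rmk}

Theorem \ref{t:structure} gives a converse to Serre's theorem that involves only one prime.

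\begin{thm}\label{t:converse}
Let $f$ be a form of positive integral weight that is holomorphic at the cusps, and fix $\lambda$ with $\ell\nmid[\SL_2(\Z):\Gamma]$. Then $f$ is a congruence form if and only if, for all positive integers $m$ and $D$, its coefficients satisfy a congruence \eqref{e:rtc} modulo $\lambda^m$ with $(A,D)=1$.
\end{thm}

\begin{rmk}
The series $\Pi_{A,B}f$ is a linear combination of translates $f(z+x)$ with $x\in\Q$. We separate these translates by Galois theory, and show that the separation survives reduction modulo $\lambda^m$. Several steps rest on earlier ideas.
\begin{enumerate}
\item The congruence subgroup property of $\SL_2(\Z[1/r])$ is used in \cite{Th}, \cite{Be} and \cite[\S4]{CDT} to compare $f(z)$ with $f(rz)$, for primes $r$ not dividing the level. Lemma \ref{l:rigid} is a statement of the same kind with no condition on $r$. Its proof adapts an argument of Deligne \cite{De}.
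\item Lemma \ref{l:unit} carries over to noncongruence forms Radu's propagation of congruences along square classes \cite{Ra}, and an argument with the theta operator of the kind used in \cite{KO}.
\end{enumerate}
\end{rmk}

\subsection{Further applications}
The same method applies to non-integral powers of $\eta$, which have rational weight. For these no prime needs to be excluded, apart from those at which the coefficients are not integral.

\subsubsection{Fractional partition functions}
For $\alpha\in\Q$, the fractional partition function $p_\alpha$ is defined by
\[ \sum_{n=0}^\infty p_\alpha(n)q^n:=\prod_{n=1}^\infty(1-q^n)^\alpha, \]
with $p_\alpha(n):=0$ for $n<0$. Its values are $\ell$-integral whenever $\alpha$ is. Chan and Wang \cite{CW} found many congruences for $p_\alpha$ modulo $\ell$ on progressions of modulus $\ell$. Bevilacqua, Chandran and Choi \cite{BCC} studied congruences modulo $\ell^m$ on progressions of modulus $\ell^m$, and proved for example that
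\[ p_{57/61}(17^2n-3)\equiv0\pmod{17^2}. \]
For $\alpha=-1$, Ono's congruences use auxiliary primes in the modulus of the progression. We show that auxiliary primes never produce a new congruence when $\alpha$ is not an integer.

\begin{thm}\label{t:frac}
Let $\alpha\in\Q\setminus\Z$, and let $\ell$ be a prime not dividing the denominator of $\alpha$. Let $m\geq1$, and let $\ell^s$ be the largest power of $\ell$ dividing $A$. If
\[ p_\alpha(n)\equiv0\pmod{\ell^m} \]
for all $n\equiv B\pmod A$, then the same congruence holds for all $n\equiv B\pmod{\ell^s}$. In particular, $\ell$ divides $A$.
\end{thm}

For $m=1$ and $\ell^2\nmid A$, this reduces all congruences to those of modulus $\ell$, for which necessary conditions are given in \cite[Theorems 1.1 and 1.5]{BCC}. We do not decide whether the latter exist for only finitely many $\ell$.

\subsubsection{Subbarao's conjecture}
Subbarao conjectured that the partition function takes infinitely many even values and infinitely many odd values on every arithmetic progression. Radu \cite{Ra} completed the proof, and also showed that the partition function has no Ramanujan-type congruence modulo $3$. We obtain both statements for non-integral $\alpha$.

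\begin{thm}\label{t:subbarao}
Let $\alpha=a/b$ in lowest terms, with $b>1$.
\begin{enumerate}
\item If $\ell\in\{2,3\}$ and $\ell\nmid ab$, then every arithmetic progression contains infinitely many $n$ with $p_\alpha(n)\not\equiv0\pmod\ell$.
\item If $b$ is odd, then every arithmetic progression contains infinitely many $n\geq 0$ with $p_\alpha(n)\equiv0\pmod2$.
\end{enumerate}
\end{thm}

The condition $\ell\nmid a$ in (1) is necessary, since otherwise the generating function is a series in $q^\ell$ modulo $\ell$.

\subsection{Organization of this paper}
Section \ref{s:pre} studies how translations act on fields of modular functions, first in characteristic zero and then $\ell$-adically. Theorems \ref{t:main}, \ref{t:structure} and \ref{t:converse} are proved in Section \ref{s:forms}, and Theorems \ref{t:frac} and \ref{t:subbarao} in Section \ref{s:frac}.

\section{Preliminaries}\label{s:pre}

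Let $\cM$ be the field of modular functions, for all subgroups of finite index in $\SL_2(\Z)$, that have algebraic Fourier coefficients at $\infty$. These are exactly the modular functions that are algebraic over $\Qb(j)$, so $\SL_2(\Q)$ acts on $\cM$. Let $\cF_N$ be the subfield fixed by $\Gamma(N)$, and let $\cF:=\bigcup_N\cF_N$. The extension $\cM/\cF_N$ is Galois, and the image of $\Gamma(N)$ is dense in its Galois group. For $N\geq3$, its finite subextensions correspond to finite \'etale covers of the modular curve $Y(N)$ over $\Qb$. The action of $\SL_2(\Q)$ on $\cF$ extends continuously to $\SL_2(\Af)$, with kernel $\pm1$, where $\Af$ is the ring of finite adeles.

For $x\in\Q$, put
\[ (\tau_x\varphi)(z):=\varphi(z+x),\qquad u_x(z):=\frac{\eta(z+x)}{\eta(z)}. \]
If $x$ has denominator $D$, then $\tau_x\cF_N\subset\cF_{ND^2}$. Since $\eta$ is a unary theta series, we have $u_x\in\cF$.

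We need three results on $\SL_2$. For a prime $r$ and an integer $M$ prime to $r$, let $\Lambda_M$ be the kernel of $\SL_2(\Z[1/r])\to\SL_2(\Z/M\Z)$.
\begin{itemize}
\item Every proper open subgroup of $\SL_2(\Q_r)$ is compact (Tits; see \cite{Pr}).
\item Every subgroup of finite index in $\SL_2(\Z[1/r])$ contains some $\Lambda_M$ (Serre \cite{Se1}).
\item A topological central extension of $\SL_2(\Af)$ by a finite group that splits over $\SL_2(\Q)$ is trivial (Moore \cite{Mo}; see also \cite{PR}).
\end{itemize}

\begin{lem}\label{l:rigid}
Let $\mathcal K\subset\cM$ be a finite Galois extension of $\cF$ with $\mathcal K\neq\cF$. Then the rational numbers $x$ with $\tau_x\mathcal K=\mathcal K$ have bounded denominators.
\end{lem}

\begin{proof}
Suppose that the denominators are unbounded. Let $G:=\Gal(\mathcal K/\cF)$, and let $H$ be the stabilizer of $\mathcal K$ in $\SL_2(\Q)$. The field $\mathcal K$ is the splitting field over $\cF$ of a polynomial with coefficients in some $\cF_N$. Hence $\mathcal K/\cF_N$ is Galois and $\Gamma(N)\subset H$. By strong approximation, the closure $\overline H$ of $H$ in $\SL_2(\Af)$ is open, and $\overline H\cap\SL_2(\Q)=H$.

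For $r\nmid N$, the projection of $\overline H$ to $\SL_2(\Q_r)$ contains the maximal compact subgroup $\SL_2(\Z_r)$. So if all projections were compact, the elements of $H$ would have bounded denominators. Therefore some projection is not compact, and by Tits' theorem it is all of $\SL_2(\Q_r)$. Then $\overline H\cap\SL_2(\Q_r)$ is an open normal subgroup of $\SL_2(\Q_r)$, so it is the whole group. It follows that $H$ contains some $\Lambda_M$.

The group $\Lambda_M$ acts on the finite group $G$ by conjugation. By Serre's theorem, we may replace $M$ by a multiple so that $M\geq3$ and $\Lambda:=\Lambda_M$ centralizes $G$. Let $\cG$ be the closure of $\Lambda$ in $\Aut(\mathcal K)$, for the topology of pointwise convergence. Every subgroup of finite index in $\Lambda$ contains some $\Gamma(N')$ with $N\mid N'$, whose closure is $\Gal(\mathcal K/\cF_{N'})$. Thus
\begin{equation}\label{e:dense}
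\text{the closure in $\cG$ of every subgroup of finite index in $\Lambda$ contains $G$.}
\end{equation}
Restriction to $\cF$ now gives a central extension
\[ 1\to G\to\cG\to\SL_2(\Q_r)\times U\to1, \]
where $U$ is the principal congruence subgroup of level $M$ in $\prod_{r'\neq r}\SL_2(\Z_{r'})$.

The preimage of $U$ is profinite, so it has an open subgroup that meets $G$ trivially. After enlarging $M$ again, we may assume that the extension splits over $U$. The commutator pairing $\SL_2(\Q_r)\times U\to G$ is bimultiplicative, and it is trivial because $\SL_2(\Q_r)$ is perfect. Hence $\cG=E\times U$, where $E$ is a central extension of $\SL_2(\Q_r)$ by $G$.

We claim that the extension $E$ is trivial. Granting this, there is a continuous homomorphism $\cG\to G$ that is the identity on $G$. Its kernel meets $\Lambda$ in a subgroup of finite index, so \eqref{e:dense} gives $G=1$. This contradicts $\mathcal K\neq\cF$.

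It remains to prove the claim, and here we follow the method of \cite{De}. The projection $\cG\to E$ gives a homomorphism $\iota:\Lambda\to E$ that lifts the inclusion of $\Lambda$ in $\SL_2(\Q_r)$. Let $E_\Q$ be the preimage of $\SL_2(\Q)$ in $E$. This group commensurates $\iota(\Lambda)G$, and hence also $\iota(\Lambda)$. So the subgroups of finite index in $\iota(\Lambda)$ form a basis of neighborhoods of $1$ for a group topology on $E_\Q$. Let $E'$ be the completion. We have $\iota(\Lambda)\cap G=1$, and by Serre's theorem the profinite completion of $\Lambda$ is $U$. By strong approximation, $E'$ is therefore a central extension of $\SL_2(\Af^r)$ by $G$, where $\Af^r$ denotes the finite adeles away from $r$.

The quotient of $E\times E'$ by the diagonal copy of $G$ is a central extension of $\SL_2(\Af)$ by $G$. The diagonal copy of $E_\Q$ splits it over $\SL_2(\Q)$, so it is trivial by Moore's theorem. Its restriction to $\SL_2(\Q_r)$ is $E$, which proves the claim.
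\end{proof}

Now fix a prime $\ell$ and an $\ell$-adic absolute value on $\Qb$. Let $\cB$ be the ring of all series $\sum_{n\gg-\infty}c(n)q^{n/h}$, with $h\geq1$ arbitrary, whose coefficients lie in a number field and are bounded. The Gauss norm
\[ \Big\|\sum c(n)q^{n/h}\Big\|:=\sup_n|c(n)| \]
is multiplicative, so it extends to the fraction field of $\cB$. Let $\Omega$ be the completion of this field. Each $\tau_x$ is an isometric automorphism of $\Omega$. Congruence forms have bounded denominators \cite[Theorem 3.52]{Sh}, so $\cF\subset\Omega$. We write $\hF$ for the closure of $\cF$ in $\Omega$.

We use two facts about the reduction of modular curves. Let $N\geq3$ be prime to $\ell$, and let $n\geq 0$.
\begin{enumerate}
\item[(R1)] The residue field of $\cF_N$ is the function field of $Y(N)$ over $\Fb_\ell$. The residue field of $\cF_{N\ell^n}$ is the function field of an Igusa curve, which has exactly one point above each supersingular point of $Y(N)$ \cite[Chapter 12 and Theorem 13.7.6]{KM}.
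\item[(R2)] The group $\Gamma_0(\ell^n)$ acts isometrically on $\cF_{N\ell^n}$ \cite[VII, Corollaire 3.12]{DR}.
\end{enumerate}

Let $\cM_\ell$ be the union of the fields $L\subset\cM$ that are Galois of finite degree prime to $\ell$ over some $\cF_N$ with $\ell\nmid N$. This is a field, and it is stable under $\tau_x$ when $x$ is $\ell$-integral. We call such a pair $(L,N)$ \emph{admissible} if $N\geq 3$ and $L\cap\cF_{N'}=\cF_N$ for every multiple $N'$ of $N$ prime to $\ell$. The degree $[L\cF_{N'}:\cF_{N'}]$ is constant once $N'$ is sufficiently divisible. Hence every finite subset of $\cM_\ell$ lies in $L$ for some admissible pair $(L,N)$, and we may take $N$ to be divisible by any given integer prime to $\ell$.

\begin{lem}\label{l:inert}
Let $(L,N)$ be admissible, and let $G:=\Gal(L/\cF_N)$.
\begin{enumerate}
\item The elements of $L$ that are holomorphic on $\HH$ lie in $\cB$. In particular, $L\subset\Omega$.
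\item The field $\cL:=L\hF$ is Galois over $\hF$ with group $G$, and $G$ acts on it by isometries.
\item There is a multiple $h'$ of $N$, prime to $\ell$, such that for every $x\in h'\Z[1/\ell]$ the map $\tau_x$ preserves $\cL$ and commutes with $G$.
\end{enumerate}
\end{lem}

\begin{proof}
The curve $X(N)$ is smooth and proper over $\Z[1/N,e(1/N)]$, and its cusps form an \'etale divisor. By Grothendieck's specialization theorem \cite[XIII, \S2]{SGA}, a connected Galois \'etale cover of $Y(N)_{\Qb}$ of degree prime to $\ell$ extends to a Galois \'etale cover with geometrically connected fibers over a strictly henselian discrete valuation ring $R\subset\Qb$ for our absolute value. Let $\cY\to Y(N)_R$ be the cover obtained from $L$.

By Abhyankar's lemma \cite[XIII, \S5]{SGA}, this cover becomes trivial over $R((q^{1/h'}))$ for some multiple $h'$ of $N$ prime to $\ell$. The resulting $|G|$ sections give all embeddings of $L$ over $\cF_N$ into the field of Puiseux series. So the $q$-expansion of every regular function on $\cY$ lies in $R((q^{1/h'}))$. This proves (1). Since the special fiber of $\cY$ is an integral curve, reduction of $q$-expansions embeds its function field in $\Fb_\ell((q^{1/h'}))$.

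Choose a regular function $w$ on $\cY$ whose reduction generates this function field over that of $Y(N)_{\Fb_\ell}$, and put
\[ P(X):=\prod_{g\in G}(X-gw)\in\cF_N[X]. \]
Then $L=\cF_N(w)$, and the reduction $\overline P$ has distinct roots.

We show that $\overline P$ is irreducible over the residue field of $\cF$. Let $N'$ be a multiple of $N$ prime to $\ell$, and let $\kappa_n$ be the residue field of $\cF_{N'\ell^n}$. By admissibility, the pullback of $\cY$ to $Y(N')$ has connected geometric generic fiber. By the specialization theorem its special fiber is connected too, so $\kappa_0(\overline w)/\kappa_0$ is Galois of degree $|G|$. The field $\kappa_0(\overline w)\cap\kappa_n$ defines an \'etale cover of $Y(N')_{\Fb_\ell}$. By (R1), this cover has only one point above a supersingular point, so it has degree one. Hence $\overline P$ is irreducible over $\kappa_n$, as required.

It follows that $P$ is irreducible over $\hF$, and so $\Gal(\cL/\hF)=G$. The action is isometric because the absolute value of the complete field $\hF$ extends uniquely to $\cL$. This proves (2).

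Let $x\in h'\Z[1/\ell]$. Then $\tau_x$ multiplies $q^{1/h'}$ by a root of unity of $\ell$-power order, so
\begin{equation}\label{e:close}
\|\tau_x(gw)-gw\|<1\qquad(g\in G).
\end{equation}
Thus $\tau_xP\in\cF[X]$ has reduction $\overline P$, and $\tau_x(gw)$ is its unique root in $\Omega$ at distance less than $1$ from $gw$. By Hensel's lemma this root lies in $\cL$. Hence $\tau_x$ preserves $\cL$. By (2) and \eqref{e:close}, the element $g(\tau_xw)$ is also a root of $\tau_xP$ at distance less than $1$ from $gw$. Therefore $g\tau_xw=\tau_xgw$. Since $g\tau_x$ and $\tau_xg$ also agree on $\hF$, this proves (3).
\end{proof}

For $\alpha\in\Q$, put $\eta^\alpha:=q^{\alpha/24}\prod_{n\geq1}(1-q^n)^\alpha$ and $u_x^\alpha:=\tau_x(\eta^\alpha)/\eta^\alpha$. A power of $u_x^\alpha$ lies in $\cF$, so $u_x^\alpha\in\cM$. Define an operator $T_x$ on $\cM$ by
\[ T_x\psi:=u_x^\alpha\,\tau_x\psi,\qquad\text{so that}\qquad \tau_x(\eta^\alpha\psi)=\eta^\alpha\,T_x\psi. \]
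Suppose that
\begin{equation}\label{e:shape}
\eta^\alpha\psi=\sum_{n\gg-\infty}c(n)q^{(n+n_0)/h}
\end{equation}
for a positive integer $h$ and a rational number $n_0$. We again let $\Pi_{A,B}$ select the terms with $n\equiv B\pmod A$. Then
\begin{equation}\label{e:sieve}
\Pi_{A,B}(\eta^\alpha\psi)=\frac{\eta^\alpha}{A}\sum_{\nu \bmod A}e\Big(-\frac{\nu(B+n_0)}{A}\Big)\,T_{\nu h/A}\psi,
\end{equation}
and each summand depends only on $\nu$ modulo $A$.

\begin{lem}\label{l:proj}
Let $\alpha$ be $\ell$-integral, and let $(L,N)$ be admissible with group $G$. Let $\varepsilon$ be a central idempotent of $\Qb[G]$, and let $\psi\in L\cF$. Assume that $\eta^\alpha\psi$ and $\eta^\alpha\varepsilon\psi$ have the form \eqref{e:shape} with the same $h$ and $n_0$. Then, for all $s\geq0$ and $B\in\Z$,
\[ \|\Pi_{\ell^s,B}(\eta^\alpha\varepsilon\psi)\|\leq\|\Pi_{\ell^s,B}(\eta^\alpha\psi)\|. \]
\end{lem}

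\begin{proof}
Since $\ell\nmid|G|$, the coefficients of $\varepsilon$ have absolute value at most $1$. By Lemma \ref{l:inert}(2), $\varepsilon$ does not increase norms on $\cL$.

Let $x\in h'\Z[1/\ell]$. The function $v:=e(-x/24)u_x$ lies in $\cF$ and satisfies $\|v-1\|<1$. Since $\alpha$ is $\ell$-integral, the binomial series shows that $u_x^\alpha=e(\alpha x/24)v^\alpha$ lies in $\hF$. By Lemma \ref{l:inert}(3), the operator $T_x$ acts on $\cL$ and commutes with $\varepsilon$.

In \eqref{e:sieve} with $A=\ell^s$, we may take every $\nu$ to be a multiple of $h'$. This gives
\[ \eta^{-\alpha}\,\Pi_{\ell^s,B}(\eta^\alpha\varepsilon\psi)=\varepsilon\big(\eta^{-\alpha}\,\Pi_{\ell^s,B}(\eta^\alpha\psi)\big). \]
The lemma follows, because $\|\eta^\alpha\|=1$.
\end{proof}

\section{Proofs of Theorems \ref{t:main}, \ref{t:structure}, and \ref{t:converse}}\label{s:forms}

Throughout this section $\alpha=2k$ is an integer, $n_0=0$, and the absolute value on $\Qb$ extends the one given by $\lambda$.

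Let $C:=\Gal(\cM/\cF)$. The $\Qb$-vector space $\cM$ is the direct sum of its isotypic components $\cM[\sigma]$, where $\sigma$ runs over the irreducible representations of $C$ with open kernel. For $x\in\Q$, put $\sigma^x(c):=\sigma(\tau_x^{-1}c\tau_x)$. Since $u_x^\alpha\in\cF$, we have
\begin{equation}\label{e:perm}
T_x\,\cM[\sigma]=\cM[\sigma^x].
\end{equation}
If $\mathcal K_\sigma$ denotes the fixed field of $\ker\sigma$, then $\mathcal K_{\sigma^x}=\tau_x\mathcal K_\sigma$.

Let $f=\eta^{2k}\varphi$ be a form, and write $f^{\co}=\eta^{2k}\varphi^{\co}$ and $f^{\nc}=\eta^{2k}\varphi^{\nc}$. The image of $C$ in $\SL_2(\Z)/\Gamma$ is $\Gamma^{\co}/\Gamma$, so $\varphi^{\co}$ is the component of $\varphi$ for the trivial representation. Since $T_h\varphi=\varphi$, it follows from \eqref{e:perm} that $T_h$ fixes $\varphi^{\co}$ and $\varphi^{\nc}$. Thus $f^{\co}$ and $f^{\nc}$ have expansions in $q^{1/h}$.

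\begin{proof}[Proof of Theorem \ref{t:structure}]
Let $\Sigma$ be the finite set of nontrivial $\sigma$ for which $\varphi$ has a nonzero component in $\cM[\sigma]$, and put $\Sigma^x:=\{\sigma^x:\sigma\in\Sigma\}$. For $\sigma,\sigma'\in\Sigma$, the set of $x$ with $\tau_x\mathcal K_\sigma=\mathcal K_{\sigma'}$ is either empty or a coset of the stabilizer of $\mathcal K_\sigma$ in $\Q$. By Lemma \ref{l:rigid}, it has bounded denominators. So there is a positive integer $A_0$, independent of $\ell$, such that
\begin{equation}\label{e:A0}
\Sigma^x\cap\Sigma^y\neq\emptyset\quad\Longrightarrow\quad x-y\in\frac{h}{A_0}\Z.
\end{equation}

Since $A^*\mid A$, the two congruences in the theorem imply $\Pi_{A,B}f\equiv0\pmod{\lambda^m}$. For the converse, it is enough to prove that
\begin{equation}\label{e:key}
\|\Pi_{A^*,B}f^{\nc}\|\leq\|\Pi_{A,B}f\|.
\end{equation}
Indeed, this gives the congruence for $f^{\nc}$, and the one for $f^{\co}$ follows by subtraction.

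Since $\ell\nmid[\SL_2(\Z):\Gamma]$, the functions $\varphi$ and $\varphi^{\nc}$ lie in $\cM_\ell$. In particular, $f$ and $f^{\nc}$ lie in $\cB$ by Lemma \ref{l:inert}(1). Choose an admissible pair $(L,N)$ such that $L$ contains $\tau_{\nu h/A'}\varphi$ for $0\leq \nu<A'$. Then $T_x\varphi\in L\cF$ for all $x\in\frac h{A'}\Z$. By Lemma \ref{l:inert}(2), the group $G$ of this pair is $\Gal(L\cF/\cF)$, a quotient of $C$.

Put $A_1:=(A',A_0)$, so that $\frac h{A'}\Z\cap\frac h{A_0}\Z=\frac h{A_1}\Z$. Let $\varepsilon\in\Qb[G]$ be the central idempotent that projects onto the representations in $\bigcup_{y\in (h/A_1)\Z}\Sigma^y$. By \eqref{e:perm} and \eqref{e:A0}, for $x\in\frac h{A'}\Z$ we have
\[ \varepsilon\,T_x\varphi=\begin{cases}T_x\varphi^{\nc}&\text{if }x\in\frac h{A_1}\Z,\\ 0&\text{otherwise.}\end{cases} \]
Write $\Pi_{A',B}f=\eta^{2k}\psi$. Then $\psi\in L\cF$, and \eqref{e:sieve} gives
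\[ \eta^{2k}\varepsilon\psi=\frac{A_1}{A'}\,\Pi_{A_1,B}f^{\nc}. \]
We have $|A_1/A'|=1$, $\Pi_{\ell^s,B}\Pi_{A',B}=\Pi_{A,B}$ and $\Pi_{\ell^s,B}\Pi_{A_1,B}=\Pi_{A^*,B}$. Hence Lemma \ref{l:proj} gives \eqref{e:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:converse}]
A congruence form has bounded denominators. Applying \eqref{e:serre} to an integral multiple of it, we obtain the required congruences with $(A,B)=(Q^2,Q)$ for arbitrarily large primes $Q$. Conversely, take $D=\ell A_0$. Then $A^*=1$ in Theorem \ref{t:structure}, so $f^{\nc}\equiv0\pmod{\lambda^m}$ for every $m$. Thus $f^{\nc}=0$.
\end{proof}

For case (2) of Theorem \ref{t:main} we also have to treat progressions of $\ell$-power modulus.

\begin{lem}\label{l:unit}
Let $F$ be a nonconstant form of integral weight $k$. For all but finitely many $\lambda$, we have $\Pi_{\ell^s,B}F\not\equiv0\pmod\lambda$ for all $s\geq1$ and all $B$ prime to $\ell$.
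\end{lem}

\begin{proof}
Let $\theta:=q\,d/dq$. If $k\leq0$, then by Bol's identity $\theta^{1-k}F$ is a nonzero form of weight $2-k$, and for $\ell\nmid h$ it inherits every congruence of $F$. So we may assume that $k\geq1$.

Write $F=\eta^{2k}\varphi_0$. The function $\varphi_0$ is a root of a monic polynomial over $\Qb[j]$ with nonzero constant term $c_0(j)$. We take $\ell$ so large that the following hold:
\begin{itemize}
\item $\ell>2k$, $\ell\nmid 6h$ and $\varphi_0\in\cM_\ell$;
\item this polynomial has integral coefficients, and $c_0$ has nonzero reduction;
\item there are more than $\deg c_0$ supersingular $j$-invariants in characteristic $\ell$.
\end{itemize}
Then $\|\varphi_0\|=1$. Choose an admissible pair $(L,N)$ with $\varphi_0\in L$ and $12\mid N$, and let $\cY$, $w$, $P$ and $h'$ be as in the proof of Lemma \ref{l:inert}. The reduction $\overline\varphi_0$ is a regular function on the special fiber of $\cY$, and it is nonzero at some point $y$ above a supersingular $j$-invariant.

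Suppose that $\Pi_{\ell^s,B}F\equiv0\pmod\lambda$ with $\ell\nmid B$. We claim that
\begin{equation}\label{e:square}
\Pi_{\ell^s,Bt^2}F\equiv0\pmod\lambda\quad\text{for all $t$ prime to $\ell$.}
\end{equation}
Granting this, the $n$-th coefficient of $F$ vanishes modulo $\lambda$ whenever $nB$ is a nonzero square modulo $\ell$. By Euler's criterion,
\begin{equation}\label{e:theta}
\theta^{(\ell+1)/2}F\equiv\pm\theta F\pmod\lambda.
\end{equation}

Let $E_i$ be the normalized Eisenstein series of weight $i$. Let $H_1$ and $H_2$ be the reductions of $E_{\ell-1}/\eta^{2\ell-2}$ and $E_{\ell+1}/\eta^{2\ell+2}$. These are regular functions on $Y(N)_{\Fb_\ell}$. The first vanishes at the supersingular points and the second does not \cite[\S3]{SD}. The derivation $\partial:=\eta^{-4}\theta$ preserves the regular functions on $Y(N)_{\Fb_\ell}$, and hence those on its \'etale cover. Since $E_{\ell-1}\equiv1$ and $E_{\ell+1}\equiv E_2\pmod\ell$, induction on $i$ gives
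\[ \theta^iF\equiv\eta^{2k+2i(\ell+1)}\,\overline\varphi_i,\qquad\text{where}\quad \overline\varphi_{i+1}:=H_1\,\partial\overline\varphi_i+\frac{k+i}{12}\,H_2\,\overline\varphi_i. \]
All $\overline\varphi_i$ are regular. Since $0<k+i<\ell$ for $0\leq i\leq(\ell-1)/2$, we have $\overline\varphi_{(\ell+1)/2}(y)\neq0$. On the other hand, $H_1\eta^{2\ell-2}\equiv1$, so \eqref{e:theta} says that
\[ \overline\varphi_{(\ell+1)/2}=\pm H_1^{(\ell+1)/2}\,\overline\varphi_1. \]
The right side vanishes at $y$, which is a contradiction.

It remains to prove \eqref{e:square}. Let $\delta$ be the automorphism of $\cF$ given by the element of $\SL_2(\widehat\Z)$ that equals $\mathrm{diag}(t^{-1},t)$ at $\ell$ and $1$ at all other primes. It fixes $\cF_N$, and it is an isometry by (R2). Since $P$ is irreducible over $\hF$, the map $\delta$ extends to an isometric automorphism of $\cL$ that is the identity on $L$.

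On $\cF_{N\ell^{2s}}$, the map $\delta$ is composition with a matrix $\gamma\in\Gamma(N)$ such that $\gamma\equiv\mathrm{diag}(t^{-1},t)\pmod{\ell^{2s}}$. For $x\in h'\ell^{-s}\Z$, multiplying out shows that
\[ \begin{pmatrix}1&x\\0&1\end{pmatrix}\gamma\begin{pmatrix}1&-t^2x\\0&1\end{pmatrix}\in\Gamma(N). \]
Hence $\delta\tau_x=\tau_{t^2x}$ on $\cF_N$. Since $\eta^{2k}$ is modular of weight $k$ on $\Gamma(12)$, we also get $\delta(u_x^{2k})=u_{t^2x}^{2k}$. By \eqref{e:close}, the element $\delta\tau_xw$ is a root of $\tau_{t^2x}P$ at distance less than $1$ from $w$, so it equals $\tau_{t^2x}w$. Therefore $\delta T_x\varphi_0=T_{t^2x}\varphi_0$.

Now apply $\delta$ to \eqref{e:sieve}, with every $\nu$ a multiple of $h'$. We obtain
\[ \delta\big(\eta^{-2k}\,\Pi_{\ell^s,Bt^2}F\big)=\eta^{-2k}\,\Pi_{\ell^s,B}F. \]
As $\delta$ is an isometry, this proves \eqref{e:square}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
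Let $A_0$ be as in Theorem \ref{t:structure}. There are only finitely many forms $\Pi_{A_1,B}f^{\nc}$ with $A_1\mid A_0$. By \eqref{e:sieve} and \eqref{e:perm}, their congruence parts vanish, so none of them is a nonzero constant. We exclude the following finitely many $\lambda$:
\begin{itemize}
\item those dividing $A_0[\SL_2(\Z):\Gamma]$;
\item those modulo which a nonzero form in this list vanishes;
\item if $k\in\Z$, those excluded by Lemma \ref{l:unit} for a nonzero form in this list.
\end{itemize}

Assume that $\Pi_{A,B}f\equiv0\pmod\lambda$. Let $\ell^s$ be the largest power of $\ell$ dividing $A$, and put $F:=\Pi_{(A,A_0),B}f^{\nc}$. Theorem \ref{t:structure} gives $\Pi_{\ell^s,B}F\equiv0\pmod\lambda$. If $s=0$, then $F=0$ by the choice of $\lambda$. If $s\geq1$, then we are in case (2), and $F=0$ by Lemma \ref{l:unit}. In both cases $\Pi_{A,B}f=\Pi_{A,B}f^{\co}$, which is a congruence form by \eqref{e:sieve}. If $(A,A_0)=1$, then $f^{\nc}=F=0$.
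\end{proof}

\section{Proofs of Theorems \ref{t:frac} and \ref{t:subbarao}}\label{s:frac}

Put $\mathcal E(q):=\prod_{n\geq1}(1-q^n)$. We have
\[ \eta^\alpha=\sum_{n\geq0}p_\alpha(n)q^{n+\alpha/24}, \]
which has the form \eqref{e:shape} with $\psi=1$, $h=1$ and $n_0=\alpha/24$. The following explicit statement takes the place of Lemma \ref{l:rigid}.

\begin{lem}\label{l:kummer}
If $\alpha$ and $x$ are rational numbers and neither is an integer, then $u_x^\alpha\notin\cF$.
\end{lem}

\begin{proof}
Suppose that $u_x^\alpha\in\cF$. Let $r$ be a prime dividing the denominator of $\alpha$, and let $\zeta:=e(x)\neq1$. Since $u_x\in\cF$ and $1/r\in\Z+\alpha\Z$, the function
\[ v:=\big(\mathcal E(\zeta q)/\mathcal E(q)\big)^{1/r}=1+c_1q+c_2q^2+\cdots \]
lies in $\cF$. It is holomorphic on $\HH$, so it has bounded denominators. At a place above $r$, the Gauss norm of $v^r$ is $1$. By multiplicativity, all $c_i$ are integral at this place. Now
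\[ v^r=1+(1-\zeta)q+(2-\zeta-\zeta^2)q^2+\cdots, \]
so $c_1=(1-\zeta)/r$. This is integral only if $r=2$ and $\zeta=-1$. In that case $c_1=1$ and $2c_2+c_1^2=2$, so $c_2=1/2$ is not integral. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:frac}]
Write $A=A'\ell^s$. Since $\alpha$ is $\ell$-integral, we can write $\alpha=c+24\beta$, with $c\in\Z$ and $\beta$ an $\ell$-integral rational number. Let $x\in\frac1{A'}\Z$. With $\Delta:=\eta^{24}$, we have $u_x^{24}=\tau_x\Delta/\Delta\in\cF_{A'^2}$. By Kummer theory, $u_x^{24\beta}\in\cM_\ell$. Since $u_x^c\in\cF$, there is an admissible pair $(L,N)$ such that $u_x^\alpha\in L\cF$ for all $x\in\frac1{A'}\Z$.

A power of $u_x^\alpha$ lies in $\cF$, so $G=\Gal(L\cF/\cF)$ acts on $u_x^\alpha$ through a character. By Lemma \ref{l:kummer}, this character is nontrivial when $x\notin\Z$. Let $\varepsilon:=|G|^{-1}\sum_{g\in G}g$, and write $\Pi_{A',B}\eta^\alpha=\eta^\alpha\psi$. By \eqref{e:sieve},
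\[ \psi=\frac1{A'}\sum_{\nu=0}^{A'-1}e\Big(-\frac{\nu(B+\alpha/24)}{A'}\Big)u_{\nu/A'}^\alpha,\qquad\text{so}\qquad\varepsilon\psi=\frac1{A'}. \]
Lemma \ref{l:proj} now gives
\[ \|\Pi_{\ell^s,B}\eta^\alpha\|\leq\|\Pi_{A,B}\eta^\alpha\|, \]
which is the first assertion. Since $p_\alpha(0)=1$, we must have $s\geq1$.
\end{proof}

For Theorem \ref{t:subbarao} we use two further results. Ahlgren and Kim \cite{AK}, extending \cite{Ra}, proved that if $\ell\in\{2,3\}$ and $d$ is a positive integer prime to $\ell$, then $p_{-d}$ satisfies no Ramanujan-type congruence modulo $\ell$. Voloch \cite{Vo} proved that $q$ is transcendental over the subfield $\Fb_\ell(j)$ of $\Fb_\ell((q))$.

\begin{proof}[Proof of Theorem \ref{t:subbarao}]
Every arithmetic progression contains a smaller one that avoids a given finite set. So in both parts it is enough to find one suitable $n$ in each progression.

(1) Suppose that $p_\alpha$ satisfies a Ramanujan-type congruence modulo $\ell$. By Theorem \ref{t:frac}, it satisfies one on a progression of modulus $\ell^s$ with $s\geq1$. Choose a positive integer $d\equiv-\alpha\pmod{\ell^s}$. Then $\ell\nmid d$, and
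\[ \mathcal E(q)^{-d}\equiv\mathcal E(q)^\alpha\,\mathcal E(q^{\ell^s})^{-(\alpha+d)/\ell^s}\pmod\ell. \]
The last factor is an $\ell$-integral series in $q^{\ell^s}$. Hence $p_{-d}$ satisfies the same congruence, which contradicts the theorem of Ahlgren and Kim.

(2) Let $0\leq B<A$, and suppose that $p_\alpha(n)\equiv 1\pmod 2$ for all $n\geq 0$ with $n\equiv B\pmod A$. By \eqref{e:sieve}, the function $\psi:=\eta^{-\alpha}\Pi_{A,B}\eta^\alpha$ lies in $\cM$, so it is algebraic over $\Qb(j)$. Its reduction modulo $2$ is therefore algebraic over $\Fb_2(j)$. Since $\Delta\equiv1/j\pmod2$, we have
\[ \psi^{24b}\equiv\left(\frac{q^B}{(1-q^A)\,\mathcal E(q)^\alpha}\right)^{24b}\equiv\frac{q^{24bB+a}}{(1-q^A)^{24b}}\,j^a\pmod2. \]
Thus a nonconstant rational function of $q$ is algebraic over $\Fb_2(j)$, which contradicts Voloch's theorem.
\end{proof}

\end{document}
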